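\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{Lines through cross-intersecting convex sets\\ and stretched arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\cA,\cB$ of convex sets are \emph{cross-intersecting} if every
member of $\cA$ meets every member of $\cB$. We prove that for every two finite
cross-intersecting families in $\R^3$, some line meets a fixed positive fraction
of the members of one of them. This confirms a conjecture that goes back to
Mart\'inez-Sandoval, Rold\'an-Pensado, and Rubin. It was known for $\cA=\cB$
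(Rubin, 2026) and for sets of special shapes.

The proof uses the \emph{stretched grid} of Bukh, Matou\v sek, and Nivasch. We
show that a counterexample would contain a distorted copy of this grid, lifted
to a hyperbolic paraboloid, and we then find a suitable line in every such copy.

As a consequence, one of two cross-intersecting families of at most $n$ sets can
be crossed by $O(\log n)$ lines, and by $O(1)$ lines if the sets have bounded
description complexity.
\end{abstract}

\section{Introduction and statement of results}

\paragraph{Cross-intersecting families.}
Let $\cA$ and $\cB$ be finite families of convex sets in $\R^d$, with
repetitions allowed. We call them \emph{cross-intersecting} if
$A\cap B\neq\emptyset$ for all $A\in\cA$ and $B\in\cB$. Projecting to a line and
applying Helly's theorem, one sees that some hyperplane meets all members of
$\cA$ or all members of $\cB$.

In their work on the colorful Helly theorem, Mart\'inez-Sandoval,
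Rold\'an-Pensado, and Rubin \cite{MRR} asked what can be achieved in $\R^3$ with
lines instead of planes. Is there always a line meeting a fixed fraction of one
of the families? Can one of the families even be crossed by a bounded number of
lines? We refer to B\'ar\'any and Kalai \cite{BK} for a wider context. The usual
Helly-type tools are not available here: for lines and general convex sets in
$\R^3$ there is no $(p,q)$-theorem \cite{AKMM}, and there are no weak
$\varepsilon$-nets \cite{CGH}.

The first question has been answered in several special cases. B\'ar\'any
\cite{Bar} treated cylinders. B\'ar\'any, Dillon, P\'alv\"olgyi, and Varga
\cite{BDPV} treated the case where the members of each family lie in parallel
planes. The strongest result, and the closest to this paper, is due to Rubin
\cite{Rub}, who settled the case $\cA=\cB$ of pairwise intersecting sets. The
statement for two families is Conjecture~1.6 in his paper. We prove it, under a
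weaker hypothesis.

\begin{theorem}\label{t:main}
For every $\alpha>0$ there is $c=c(\alpha)>0$ with the following property. Let
$\cA,\cB$ be finite families of convex sets in $\R^3$ such that at least
$\alpha|\cA||\cB|$ of the pairs $(A,B)\in\cA\times\cB$ intersect. Then some line
meets at least $c|\cA|$ members of $\cA$ or at least $c|\cB|$ members of $\cB$.
\end{theorem}

We also obtain a partial answer to the second question. A set has
\emph{description complexity} at most $s$ if it is defined by a Boolean
combination of at most $s$ polynomial inequalities of degree at most $s$.

\begin{corollary}\label{c:cross}
Let $\cA,\cB$ be cross-intersecting families in $\R^3$, each of at most $n$
convex sets, $n\ge2$. Then one of them can be crossed by $O(\log n)$ lines. If
all the sets have description complexity at most $s$, then the number of lines
can be bounded in terms of $s$ alone.
\end{corollary}

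\paragraph{Arrays.}
Choosing a point in each intersection $A\cap B$ leads to an \emph{array}
$(p_{ij})$ of points in $\R^3$. Its \emph{row hulls} and \emph{column hulls} are
\[
A_i:=\conv\{p_{ij}:j=1,2,\ldots\},\qquad B_j:=\conv\{p_{ij}:i=1,2,\ldots\}.
\]
An array is \emph{$k$-free} if no line meets $k$ row hulls and no line meets $k$
column hulls. A \emph{subarray} arises by deleting rows and columns, and it
inherits this property.

\begin{theorem}\label{t:array}
For every $k$ there is $N$ such that no $N\times N$ array in $\R^3$ is $k$-free.
\end{theorem}

In Section~\ref{s:families} we derive Theorem~\ref{t:main} and
Corollary~\ref{c:cross} from the case $k=5$.

\paragraph{Stretched arrays.}
Bukh, Matou\v sek, and Nivasch \cite{BMN} introduced the \emph{stretched grid},
a Cartesian product of fast-growing sequences. In it, membership in a convex
hull essentially reduces to comparisons of coordinates
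(\emph{stair-convexity}). They used this to construct hard instances for weak
$\varepsilon$-nets. We use it in the opposite direction: every hard instance of
our problem contains something like a stretched grid, and there convex hulls are
simple enough to analyze.

Let $a,b,c,d$ be linearly independent affine functions on $\R^3$ that are
positive at all points of an array. We set
\[
X:=\ln\frac ca,\qquad X':=\ln\frac db,\qquad Y:=\ln\frac ba,\qquad
Y':=\ln\frac dc ,
\]
so that $X'-X=Y'-Y$. We write $X_{ij}$ for $X(p_{ij})$, and so on. The array is
\emph{$K$-stretched} (with respect to $a,b,c,d$) if
\begin{align*}
X_{i'j'}&\ge X_{ij}+K,& X'_{i'j'}&\ge X'_{ij}+K &&\text{whenever } i<i',\\
Y_{i'j'}&\ge Y_{ij}+K,& Y'_{i'j'}&\ge Y'_{ij}+K &&\text{whenever } j<j'.
\end{align*}
The model example is $p_{ij}=(x_i,y_j,x_iy_j)$ with fast-growing positive $x_i$
and $y_j$, and with $(a,b,c,d)=(1,y,x,z)$. This is a planar stretched grid lifted
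to the surface $z=xy$.

In the model example, $X,X'$ are constant on rows and $Y,Y'$ are constant on
columns. In general we have four kinds of \emph{drifts}:
\[
|X_{ij}-X_{ij'}|,\ \ |X'_{ij}-X'_{ij'}|\quad(j\ne j'),\qquad
|Y_{ij}-Y_{i'j}|,\ \ |Y'_{ij}-Y'_{i'j}|\quad(i\ne i').
\]
A $K$-stretched array is \emph{tight} if all drifts are at most $1/K$. It is
\emph{loose} if, for one of the four kinds, all drifts are at least $K$. These
notions are preserved by two symmetries. \emph{Transposition} exchanges rows with
columns and $b$ with $c$. \emph{Reflection} reverses the order of the columns and
replaces $(a,b,c,d)$ by $(b,a,d,c)$.

\begin{lemma}[Stretching]\label{l:stretch}
For all $k,m,K$ there is $N$ such that every $k$-free $N\times N$ array with no
four coplanar points has a $K$-stretched $m\times m$ subarray that is tight or
loose.
\end{lemma}

The proof is in Section~\ref{s:stretch}. For \emph{sequences} of points,
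Ramsey-type results of this kind are due to Bukh and Matou\v sek \cite{BM} and to
P\'or \cite{Por}; also see Bukh, Loh, and Nivasch \cite{BLN}. Our first step
follows their idea. The second step is a version of the lexicographic Ramsey
theorem of Fishburn and Graham \cite{FG}.

\paragraph{Lines in stretched arrays.}
It remains to exclude the two outcomes of Lemma~\ref{l:stretch}.

\begin{prop}\label{p:loose}
For every $k$ there is $m$ such that no loose $K$-stretched $m\times m$ array
with $K\ge30$ is $k$-free.
\end{prop}

\begin{prop}\label{p:tight}
For every $k$ there are $m$ and $K$ such that no tight $K$-stretched $m\times m$
array is $k$-free.
\end{prop}

They are proved in Sections~\ref{s:loose} and~\ref{s:tight}. By compactness, a
$k$-free array stays $k$-free under small perturbations, so we may assume that no
four of its points are coplanar. Thus Theorem~\ref{t:array} follows from
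Lemma~\ref{l:stretch} and the two propositions.

The propositions have similar proofs. We measure the gap between a long chord of
a row and a long chord of a column. The hulls have to bridge this gap, and we may
assume that the row hull does a fixed share of the work. If no line meets many
rows, then the gaps must grow geometrically from row to row, and the columns must
be much thicker at a row with a large gap than the smaller gaps are. A line built
from rows with small gaps then meets many columns.

\paragraph{Two tools.}
We use the product Ramsey theorem \cite[Sec.~5.1]{GRS}: if the $r\times s$
subarrays of a sufficiently large array are colored with a bounded number of
colors, then there is a subarray of any prescribed size in which they all have
the same color. We call this subarray \emph{homogeneous}, and we often treat
several colorings at once.

The following observation plays the role of the criterion for membership in a
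stair-convex hull from \cite{BMN}.

\begin{lemma}\label{l:quad}
A compact convex set in the plane that meets all four closed quadrants contains
the origin.
\end{lemma}

Indeed, every closed half-plane bounded by a line through the origin contains a
closed quadrant, so the set cannot be strictly separated from the origin.

\section{From arrays to large families}\label{s:families}

We need the following fractional Helly theorem of Matou\v sek \cite{Mat}.
\emph{For all $s$ and $\delta>0$ there is $c>0$ such that, if
$F_1,\ldots,F_n\subseteq\R^4$, $n\ge5$, have description complexity at most $s$
and at least $\delta\binom n5$ of their $5$-tuples have a common point, then some
point lies in at least $cn$ of them.}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $N$ be as in Theorem~\ref{t:array} for $k=5$. We fix a point
$p(A,B)\in A\cap B$ for every intersecting pair. We choose
$A^1,\ldots,A^N\in\cA$ and $B^1,\ldots,B^N\in\cB$ uniformly and independently. By
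two applications of Jensen's inequality, all $N^2$ pairs intersect with
probability at least $\alpha^{N^2}$. In that case some line meets five row hulls
or five column hulls of the array $(p(A^i,B^j))$. This line is the graph of an
affine function over one of the three coordinate axes.

Let $\delta:=\alpha^{N^2}/\bigl(6\binom N5\bigr)$. By symmetry we may assume
that, with probability at least $\delta$, the array is defined and its first five
row hulls are met by a line that is a graph over the $x$-axis. We fix
$B^1,\ldots,B^N$ so that this event still has probability at least $\delta$.

The graphs over the $x$-axis are parametrized by $\R^4$. For $A\in\cA$, let
$F(A)\subseteq\R^4$ consist of those that meet the polytope
$\conv\{p(A,B^j):j\le N\}\subseteq A$. (If $A$ misses some $B^j$, we let $F(A)$
be empty.) By quantifier elimination, the description complexity of $F(A)$ is
bounded in terms of $N$.

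If $|\cA|<20/\delta$, then a line through one member of $\cA$ suffices.
Otherwise, five random members of $\cA$ involve a repetition with probability at
most $\delta/2$. Hence at least $\frac\delta2\binom{|\cA|}5$ of the $5$-tuples of
the sets $F(A)$ have a common point, and Matou\v sek's theorem finishes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cross}]
Let $c=c(1)$. We claim that for one of the families there is a finitely supported
probability distribution on lines under which each member is met with probability
at least $c$. If not, then the minimax theorem gives rational weights on each
family, summing to $1$, such that every line meets total weight less than $c$.
Repeating the sets according to these weights contradicts Theorem~\ref{t:main}.

Now $\lfloor c^{-1}\ln n\rfloor+1$ independent random lines cross the whole
family with positive probability. If the sets have bounded description
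complexity, then the ranges ``all lines meeting a given member'' have bounded
VC-dimension. The $\varepsilon$-net theorem \cite{HW} with $\varepsilon=c$ then
gives a bounded number of lines.
\end{proof}

\section{Loose arrays}\label{s:loose}

Here we prove Proposition~\ref{p:loose}. Suppose that a loose $K$-stretched
$m\times m$ array is $k$-free, where $K\ge30$ and $m$ is large in terms of $k$.

For $s,s'\in\R$, the equations $c=e^sa$ and $d=e^{s'}b$ define a line
$\ell(s,s')$ (or the empty set). We call $s'-s$ its \emph{level}. A point in the
convex hull of the array is \emph{above} $\ell(s,s')$ if it has $X\le s$ and
$X'\ge s'$. It is \emph{below} $\ell(s,s')$ if it has $X\ge s$ and $X'\le s'$.

For $g<h$, we define the \emph{level} of the column chord $p_{gj}p_{hj}$ as
$Y'_{hj}-Y_{gj}$. This chord \emph{straddles} $\ell(s,s')$ if
\[
X_{gj}+1\le s\le X_{hj}-1\quad\text{and}\quad X'_{gj}+1\le s'\le X'_{hj}-1.
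\]

\begin{lemma}\label{l:level}
Suppose that a chord of column $j$ straddles $\ell=\ell(s,s')$.
\begin{enumerate}
\item[\rm(i)] If $B_j$ contains a point above $\ell$ and a point below $\ell$,
then $\ell$ meets $B_j$.
\item[\rm(ii)] If the chord has level at least $s'-s+1$, then it contains a point
above $\ell$. If it has level at most $s'-s-1$, then it contains a point below
$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The affine map $\Phi:=(e^{-s}c-a,\;e^{-s'}d-b)$ vanishes exactly on $\ell$. Its
coordinates have the signs of $X-s$ and $X'-s'$. The endpoints of the chord are
mapped to the quadrants $(-,-)$ and $(+,+)$, so (i) follows from
Lemma~\ref{l:quad}.

For (ii), we note that
\[
\Phi(p_{gj})=-\bigl(a(1-e^{X-s}),\,b(1-e^{X'-s'})\bigr),\quad
\Phi(p_{hj})=\bigl(e^{-s}c(1-e^{s-X}),\,e^{-s'}d(1-e^{s'-X'})\bigr),
\]
with the functions evaluated at the respective points. The four factors of the
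form $1-e^{\cdots}$ lie between $1-1/e>e^{-1/2}$ and $1$. So the logarithms of
the slopes of these two vectors differ by less than $\frac12$ from $Y_{gj}$ and
from $Y'_{hj}-(s'-s)$, respectively. The segment joining them passes above the
origin if the second slope is larger, and below it if the second slope is
smaller.
\end{proof}

The \emph{long chord} $p_{1j}p_{mj}$ of column $j$ has level
$\mu_j:=Y'_{mj}-Y_{1j}$. For $3\le i\le m-2$, the chords $p_{1j}p_{ij}$ and
$p_{ij}p_{mj}$ have levels
\[
\mu_j+(Y'_{ij}-Y'_{mj})\quad\text{and}\quad\mu_j+(Y_{1j}-Y_{ij}).
\]
The closed intervals from $\mu_j$ to these two numbers are the two \emph{spans}
of column $j$ at $i$.

\begin{lemma}\label{l:span}
Let $3\le i\le m-2$. No interval of length $2$ is contained in spans at $i$ of
$2k$ different columns.
\end{lemma}

\begin{proof}
Suppose that $[\lambda-1,\lambda+1]$ is such an interval. Then $k$ of the spans
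are of the same kind. So for $w=i-1$ or $w=i+1$, each of $k$ columns has a chord
of level at least $\lambda+1$ and a chord of level at most $\lambda-1$, both
joining a row before $w$ to a row after $w$.

Let $[s_-,s_+]\times[s'_-,s'_+]$ be the bounding box of the pairs
$(X_{wj},X'_{wj})$. Our chords straddle $\ell(s,s')$ for every $(s,s')$ in this
box. If some of these lines has level $\lambda$, then it meets all $k$ columns by
Lemma~\ref{l:level}. If $\lambda>s'_+-s_-$, we take $\ell(s_-,s'_+)$. Each
$p_{wj}$ is below this line, and each of the higher chords has a point above it,
so again it meets all $k$ columns. The case $\lambda<s'_--s_+$ is symmetric.
\end{proof}

By transposition, all of this applies to rows, with the lines $b=e^sa$,
$d=e^{s'}c$. The long chord of row $i$ has level $\alpha_i:=X'_{im}-X_{i1}$. The
spans of row $i$ at $j$ go from $\alpha_i$ to $\alpha_i+(X'_{ij}-X'_{im})$ and to
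$\alpha_i+(X_{i1}-X_{ij})$.

\begin{proof}[Proof of Proposition~\ref{p:loose}]
For $3\le i,j\le m-2$ we set $\gamma_{ij}:=\alpha_i-\mu_j$ and
\[
U_{ij}:=\max\{0,\;Y'_{ij}-Y'_{mj},\;Y_{1j}-Y_{ij}\},\qquad
D_{ij}:=\max\{0,\;X'_{im}-X'_{ij},\;X_{ij}-X_{i1}\}.
\]
Thus $[\mu_j,\mu_j+U_{ij}]$ lies in a span of column $j$ at $i$, and
$[\alpha_i-D_{ij},\alpha_i]$ lies in a span of row $i$ at $j$. Since
$\alpha_i-2D_{ij}\le X'_{ij}-X_{ij}=Y'_{ij}-Y_{ij}\le\mu_j+2U_{ij}$, we have
\begin{equation}\label{e:gap}
\gamma_{ij}\le 2U_{ij}+2D_{ij}.
\end{equation}

By Ramsey's theorem there are large index sets $I,J$ such that one of the
relations $|\gamma_{ij}|\le14$, $\gamma_{ij}>14$, $\gamma_{ij}<-14$ holds on all
of $I\times J$.

The first is impossible. Indeed, let the large drifts be those of $Y$ or $Y'$,
say, and fix $i\in I$. Every column $j\in J$ has a span at $i$ of length at least
$30$, with an endpoint within $14$ of $\alpha_i$. This span contains
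$[\alpha_i+14,\alpha_i+16]$ or $[\alpha_i-16,\alpha_i-14]$, contrary to
Lemma~\ref{l:span}.

Reflection changes the signs of all levels, so we may assume $\gamma_{ij}>14$ on
$I\times J$. Transposition followed by reflection preserves $\gamma$ and
exchanges $U$ with $D$. So by \eqref{e:gap} and Ramsey's theorem we may also
assume $D_{ij}\ge\gamma_{ij}/4$ on $I\times J$, with $|I|=|J|=40k$.

We sort the rows of $I$ by increasing $\alpha_i$. For each $j\in J$, the number
$\gamma_{ij}$ grows at least by the factor $\frac98$ within every $2k$ steps in
this order. Otherwise $2k$ rows would have values in $[\gamma,\frac98\gamma]$ for
some $\gamma>14$. They would all have spans containing
$[\mu_j+\frac{27}{32}\gamma,\mu_j+\gamma]$, contrary to the row version of
Lemma~\ref{l:span}. Let $i_0$ be the first row in the order, and let $I'$ consist
of the last $2k$ rows. As $(9/8)^{14}>5$, we get
\[
\gamma_{ij}\ge5\gamma_{i_0j}\qquad(i\in I',\ j\in J).
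\]

Suppose that for some $j\in J$ there are $k$ rows $i\in I'$ with
$U_{ij}\le2\gamma_{i_0j}$. Let $s$ be the minimum of $Y_{ij}$ and $s'$ the
maximum of $Y'_{ij}$ over these rows. For each of them,
\[
s'-s\le\mu_j+4\gamma_{i_0j}\le\alpha_i-1 .
\]
The point $p_{ij}$ is below the line $b=e^sa$, $d=e^{s'}c$, and the long chord of
row $i$ straddles this line. By the row version of Lemma~\ref{l:level}, the line
meets all $k$ rows, which is impossible.

So for every $j\in J$, more than half of the rows $i\in I'$ satisfy
$U_{ij}>2\gamma_{i_0j}$. Hence some row $i$ satisfies this for at least half of
the columns $j\in J$. Each of these columns has a span at $i$ containing
$[\alpha_{i_0}-14,\alpha_{i_0}+14]$. This contradicts Lemma~\ref{l:span}.
\end{proof}

\section{Tight arrays}\label{s:tight}

Here we prove Proposition~\ref{p:tight}. We fix $m$, large in terms of $k$, and
we suppose that $k$-free tight $K$-stretched $m\times m$ arrays exist for
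arbitrarily large $K$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to
$K\to\infty$, uniformly in the array and in the indices, and $f\sim g$ means
$f=(1+o(1))g$.

\subsection{Coordinates and offsets}

The projective map $(x,y,z):=(c/a,\,b/a,\,d/a)$ preserves lines and the hulls of
the array, so we may work in these coordinates. The function
$\ln(z/xy)=X'-X=Y'-Y$ varies by at most $4/K$ over the array. After rescaling
$z$, we thus have positive numbers $x_i,y_j$ with $x_i=o(x_{i+1})$ and
$y_j=o(y_{j+1})$ such that the coordinates of $p_{ij}$ satisfy
\[
x_{ij}\sim x_i,\qquad y_{ij}\sim y_j,\qquad z_{ij}\sim x_iy_j .
\]
By convexity,
\begin{equation}\label{e:hulls}
x\sim x_i,\ z\sim x_iy\ \text{ on }A_i,\qquad\quad
y\sim y_j,\ z\sim xy_j\ \text{ on }B_j .
\end{equation}

Let $g<i<h$, and let $q$ be the point of the chord $p_{gj}p_{hj}$ with
$x$-coordinate $x_{ij}$. We write $p_{ij}-q=(0,\eta y_j,\zeta x_iy_j)$, and we
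call $|\eta|+|\zeta|$ the \emph{offset} of $p_{ij}$ from this column chord.
Similarly, let $g<j<h$, and let $q$ be the point of $p_{ig}p_{ih}$ with
$y$-coordinate $y_{ij}$. We write $p_{ij}-q=(\xi x_i,0,\zeta'x_iy_j)$, and we
call $|\xi|+|\zeta'|$ the offset of $p_{ij}$ from this row chord. All offsets are
$o(1)$.

In each $3\times3$ subarray we compare the two offsets of the central point. By
Ramsey's theorem and transposition, we may assume that
\begin{equation}\label{e:compare}
\text{every column offset of $p_{ij}$ is at most every row offset of $p_{ij}$.}
\end{equation}
We number the remaining rows and columns $1,\ldots,m$ again, with $m$ still
large. From now on, $A_i$ and $B_j$ are the hulls of this subarray.

Let $L_j$ be the line through $p_{1j}$ and $p_{mj}$. It has equations
\begin{equation}\label{e:L}
y=s_j+s_j'x,\quad z=t_j+t_j'x,\qquad\text{where }\ s'_j=o(y_j/x_m),\ \
t_j'\sim y_j.
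\end{equation}
Let $R_i$ be the line through $p_{i1}$ and $p_{im}$. It has equations
$x=r_1+r_2y$, $z=r_3+r_4y$, where the vector $r=r(i)\in\R^4$ satisfies
\begin{equation}\label{e:R}
r_1\sim x_i,\qquad r_4\sim x_i,\qquad r_2=o(x_i/y_m),\qquad r_3=o(x_iy_1).
\end{equation}

For $1<i,j<m$, let $\beta_{ij}=|\eta_{ij}|+|\zeta_{ij}|$ and
$\rho_{ij}=|\xi_{ij}|+|\zeta'_{ij}|$ be the offsets of $p_{ij}$ from the long
chords $p_{1j}p_{mj}$ and $p_{i1}p_{im}$. The broken line $p_{1j}p_{ij}p_{mj}$ is
a graph over $x$. Whenever $x_1=o(x)$ and $x=o(x_m)$, it differs from $L_j$ at
$x$ by the vector
\begin{equation}\label{e:tent}
\omega\cdot(0,\;\eta_{ij}y_j,\;\zeta_{ij}x_iy_j),\qquad
\omega\sim\min(1,x/x_i).
\end{equation}
The transposed statement holds for rows.

Let $i'\ne i$ be another index between $2$ and $m-1$. We apply \eqref{e:tent} to
the broken line through $p_{i'j}$ at $x=x_{ij}$. By \eqref{e:compare}, the
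offsets of $p_{ij}$ from the relevant edge of this broken line and from $L_j$ are
both at most $\rho_{ij}$. The triangle inequality yields
\begin{equation}\label{e:concave}
\beta_{i'j}\cdot\min(x_i/x_{i'},\,x_{i'}/x_i)\le3\rho_{ij}.
\end{equation}

\subsection{A row as seen along a column}

We fix $1<i,j<m$, and we project along $L_j$ by the affine map $\pi=(u,v)$, where
\[
u:=\frac{y-s_j-s_j'x}{y_j},\qquad v:=\frac{z-t_j-t'_jx}{x_iy_j}-u .
\]
By \eqref{e:hulls}, on $A_i$ we have $u=y/y_j-1+o(1)$ and $v=o(2+|u|)$. Hence,
over $-\frac34\le u\le\frac34$, the convex set $\pi(A_i)$ is the region between a
convex function $f_-(u)$ and a concave function $f_+(u)$, both of size $o(1)$. It
follows that $f_-$ and $f_+$ have Lipschitz constant $o(1)$ on
$[-\frac12,\frac12]$. Let $H_{ij}:=[f_-(0),f_+(0)]$. Then
\begin{equation}\label{e:lip}
\text{if $(u,v)\in\pi(A_i)$ and $|u|\le\tfrac12$, then $H_{ij}$ contains a number
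$v+o(|u|)$.}
\end{equation}

Let $\gamma_{ij}\in H_{ij}$ be the value of $v$ at the point of $R_i$ with $u=0$.
Thus $\gamma_{ij}x_iy_j$ is the signed height of $R_i$ over $L_j$, measured where
their projections to the $xy$-plane cross. Since
$\pi(p_{ij})=(\eta_{ij},\zeta_{ij}-\eta_{ij})$, we also see from \eqref{e:lip}
that
\begin{equation}\label{e:vertex}
H_{ij}\text{ contains a number }\zeta_{ij}-\eta_{ij}+o(\beta_{ij}).
\end{equation}

Next, we consider three pencils of lines containing $L_j$, indexed by
$\nu\in\{-1,0,1\}$. The line with parameter $\tau\in\R$ is obtained by adding, to
the point of $L_j$ with first coordinate $x$, the vector
\[
(0,0,\tau y_j)\ \ (\nu=-1),\qquad (0,0,\tau xy_j)\ \ (\nu=0),\qquad
(0,-\tau xy_j,0)\ \ (\nu=1).
\]
Let $H^\nu_{ij}$ be the interval of all $\tau$ for which this line meets $A_i$.
In the three cases, a point on this line has
\[
(u,v)=(0,\tau/x_i),\qquad (u,v)=(0,\tau x/x_i),\qquad (u,v)=(-\tau x,\tau x).
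\]
On $A_i$ we have $x\sim x_i$. By the Lipschitz property, the line $u=-v$ meets
the graph of $f_\pm$ at a point with $v\sim f_\pm(0)$. Therefore, if
$0\notin H_{ij}$, then
\begin{equation}\label{e:pencil}
\text{the endpoints of $H^\nu_{ij}$ are $(1+o(1))\,x_i^{-\nu}$ times those of
$H_{ij}$.}
\end{equation}

We now apply Ramsey's theorem once more, keeping the hulls and the long chords
fixed. We obtain large sets $I,J\subseteq\{2,\ldots,m-1\}$ on which none of the
following depends on the indices:
\begin{itemize}
\item the position of $0$ relative to $H_{ij}$, the sign of $\eta_{ij}$, and
whether $|\zeta'_{ij}-\xi_{ij}|\ge\rho_{ij}/3$;
\item for $j<j'$, whether $\rho_{ij}\le\rho_{ij'}$;
\item for $i<i'$ and each $\nu$, whether $H^\nu_{ij}$ and $H^\nu_{i'j}$
intersect, and if not, which comes first.
\end{itemize}

\begin{lemma}\label{l:length}
If $i\in I$, and $j\in J$ is neither the first nor the last element of $J$, then
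$H_{ij}$ has length at least $\rho_{ij}/4$.
\end{lemma}

\begin{proof}
Let $q\in R_i$ be the point with $u=0$; its $y$-coordinate is $(1+o(1))y_j$. For
$l\in J$, let $q'\in A_i$ be the point of the broken line $p_{i1}p_{il}p_{im}$
with the same $y$-coordinate. By the row version of \eqref{e:tent},
\[
q'-q=(\xi x_i,\,0,\,\zeta x_iy_j),\qquad\text{where }\ \xi=\omega\xi_{il},\ \
\zeta=\omega\zeta'_{il}\frac{y_l}{y_j},\ \ \omega\sim\min(1,y_j/y_l).
\]
By \eqref{e:L}, passing from $q$ to $q'$ changes $u$ by $o(|\xi|)$ and $v$ by
$\zeta-\xi+o(|\xi|)$. So by \eqref{e:lip}, the length of $H_{ij}$ is at least
$|\zeta-\xi|-o(|\xi|)$. Up to an error $o(\rho_{il})$, this quantity equals
\[
|\xi_{il}|\ \text{ for }l<j,\qquad|\zeta'_{ij}-\xi_{ij}|\ \text{ for }l=j,\qquad
|\zeta'_{il}|\ \text{ for }l>j .
\]
If $|\zeta'_{ij}-\xi_{ij}|\ge\rho_{ij}/3$, we take $l=j$. Otherwise, by
homogeneity, both $|\xi_{il}|$ and $|\zeta'_{il}|$ exceed $\rho_{il}/3$ for all
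$l\in J$. Since $\rho_{il}$ is monotone in $l$, we can take $l\ne j$ with
$\rho_{il}\ge\rho_{ij}$.
\end{proof}

\subsection{The gaps grow geometrically}

We delete the first and the last element of $J$. If the intervals $H_{ij}$
contained $0$, then $L_j$ would meet all rows of $I$. So they lie on one side of
$0$, and there is a sign $\sigma=\pm1$ such that
$\sigma H_{ij}=[\lambda_{ij},\Lambda_{ij}]$ with $\lambda_{ij}>0$. By
\eqref{e:vertex}, \eqref{e:compare}, and Lemma~\ref{l:length},
\begin{equation}\label{e:chain}
\lambda_{ij}\le\sigma(\zeta_{ij}-\eta_{ij})+o(\beta_{ij})\le2\beta_{ij}
\le2\rho_{ij}\le8(\Lambda_{ij}-\lambda_{ij}).
\end{equation}
Thus $\Lambda_{ij}\ge\frac98\lambda_{ij}$. By \eqref{e:pencil}, the endpoints of
each $H_{ij}^\nu$ are in ratio at least $1.1$.

For fixed $j$ and $\nu$, the intervals $H^\nu_{ij}$, $i\in I$, cannot intersect
pairwise, since a common point would give a line meeting all these rows. So they
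are disjoint and monotonically ordered. We keep only every hundredth row of $I$.
Since $1.1^{99}>2000$, for each $\nu$ one of the following holds for all $i<i'$
in $I$ and all $j\in J$:
\[
\Lambda_{ij}x_i^{-\nu}\le\tfrac1{1000}\lambda_{i'j}x_{i'}^{-\nu}\quad
(\nu\text{ is \emph{rising}}),\qquad
\Lambda_{i'j}x_{i'}^{-\nu}\le\tfrac1{1000}\lambda_{ij}x_i^{-\nu}\quad
(\nu\text{ is \emph{falling}}).
\]
From \eqref{e:concave} and \eqref{e:chain} we get
$\lambda_{i'j}\min(x_i/x_{i'},x_{i'}/x_i)\le24\Lambda_{ij}$ for $i\ne i'$. Hence
$\nu=1$ is falling and $\nu=-1$ is rising. That is, for $i<i'$,
\begin{equation}\label{e:growth}
\frac{x_i}{x_{i'}}\Lambda_{i'j}\le\frac{\lambda_{ij}}{1000},\qquad
\frac{x_i}{x_{i'}}\Lambda_{ij}\le\frac{\lambda_{i'j}}{1000}.
\end{equation}

\subsection{A line through the columns}

We choose four rows of $I$. We name them $e<i<f<g$ if $\nu=0$ is falling, and
$e<f<i<g$ if it is rising. In both cases
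\begin{equation}\label{e:f}
\Lambda_{fj}\le\lambda_{ij}/1000\qquad(j\in J).
\end{equation}
Let $\kappa:=\frac12$ if $\sigma\eta_{ij}\ge0$ and $\kappa:=2$ otherwise. This
does not depend on $j$. We set $x^*:=\kappa x_i$. Our line will lie on the
quadric spanned by $R_e,R_f,R_g$, near the plane $x=x^*$.

\begin{lemma}\label{l:regulus}
There is a line $\ell$ with equations $x=r_1+r_2y$, $z=r_3+r_4y$, where
$r_1\sim x^*$, $r_4\sim x^*$, and $r_2=o(x_i/y_m)$, such that for every $j\in J$
the height of $\ell$ over $L_j$ is $\sigma S_jx_iy_j$ with
$0<S_j\le\lambda_{ij}/100$.
\end{lemma}

\begin{proof}
For $r\in\R^4$ let $\Delta(r):=r_1r_4-r_2r_3$. A direct computation shows that
the height of the line with coefficients $r$ over $L_j$, multiplied by
$1-r_2s'_j$, equals
\begin{equation}\label{e:height}
r_3-t_j+r_4s_j-r_1t_j'+r_2(s_j't_j-s_jt_j')+s'_j\Delta(r).
\end{equation}
This is an affine function of $(r,\Delta(r))$.

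Let $\delta_{hh'}:=\Delta(r(h)-r(h'))$. By \eqref{e:R} we have
$\delta_{hh'}\sim x_{h'}^2$ for $h<h'$, and
$\delta_{fg}-\delta_{eg}=O(x_fx_g)$. We define
\[
w_f:=\frac{x^*}{x_f},\qquad w_e:=1-w_f,\qquad
w_g:=-\frac{w_ew_f\delta_{ef}}{w_e\delta_{eg}+w_f\delta_{fg}} .
\]
The last denominator is $\delta_{eg}+O(x^*x_g)\sim x_g^2$. Therefore
\begin{align*}
w_e&\sim1, & w_g&\sim-x^*x_f/x_g^2 &&\text{if }i<f,\\
w_e&\sim-x^*/x_f, & w_g&\sim(x^*/x_g)^2 &&\text{if }f<i .
\end{align*}
We divide the three weights by their sum $1+w_g\sim1$, and we let $\ell$ have the
coefficients $r:=\sum_hw_hr(h)$, where $h$ ranges over $\{e,f,g\}$. Since
$w_fx_f\sim x^*$, while $w_ex_e$ and $w_gx_g$ are $o(x^*)$, the estimates for
$r_1,r_2,r_4$ follow from \eqref{e:R}.

As $\Delta$ is a quadratic form, the choice of $w_g$ gives
\[
\sum_hw_h\Delta(r(h))-\Delta(r)=\sum_{h<h'}w_hw_{h'}\delta_{hh'}=0 .
\]
So the value of \eqref{e:height} for $\ell$ is exactly the $w$-weighted sum of
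its values for $R_e,R_f,R_g$. The factors $1-r_2s_j'$ are $1+o(1)$ for all four
lines. Hence
\[
S_j=\sum_h(1+o(1))\,w_h\frac{x_h}{x_i}\,|\gamma_{hj}|,\qquad\text{where }\
\lambda_{hj}\le|\gamma_{hj}|\le\Lambda_{hj}.
\]
Up to factors $1+o(1)$, the three terms are
\begin{align*}
&\frac{x_e}{x_i}|\gamma_{ej}|, &&\kappa|\gamma_{fj}|,
&&-\kappa\frac{x_f}{x_g}|\gamma_{gj}| &&\text{if }i<f,\\
&{-\kappa}\frac{x_e}{x_f}|\gamma_{ej}|, &&\kappa|\gamma_{fj}|,
&&\kappa^2\frac{x_i}{x_g}|\gamma_{gj}| &&\text{if }f<i .
\end{align*}
By \eqref{e:growth}, in both cases the negative term is at most $\frac1{1000}$ of
the middle term in absolute value, and so $S_j>0$. By \eqref{e:growth} and
\eqref{e:f}, the two positive terms add up to at most $6\lambda_{ij}/1000$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
We show that $\ell$ meets $B_j$ for every $j\in J$, which is a contradiction.
From now on we omit the subscripts $ij$.

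The vertical plane $x=r_1+r_2y$ contains $\ell$, and it meets $B_j$ only in
points with $x\sim x^*$. It meets the chord $p_{1j}p_{mj}$ in a point $q$, and
the broken line $p_{1j}p_{ij}p_{mj}$ in a point $q'$. Within this plane, $\ell$
is the zero set of
\[
F:=\frac{\sigma\,(z-r_3-r_4y)}{x_iy_j}.
\]
By Lemma~\ref{l:regulus} we have $F(q)=-S_j<0$. It suffices to prove $F(q')>0$.

By \eqref{e:tent},
\[
q'-q=\omega\cdot(0,\eta y_j,\zeta x_iy_j)+\theta\cdot(1,s_j',t_j')
\]
for some $\theta\in\R$ and some $\omega\sim\min(1,\kappa)$. Both points lie in
the vertical plane, so $\theta(1-r_2s_j')=r_2\omega\eta y_j$, and thus
$\theta=o(x_i|\eta|)$. Using $r_4\sim\kappa x_i$ and \eqref{e:L}, we get
\[
F(q')-F(q)=\omega\,\sigma(\zeta-\kappa\eta)+o(\beta).
\]

By \eqref{e:chain} we have $\sigma(\zeta-\eta)\ge-o(\beta)$, and so
\[
\beta\le2|\eta|+|\zeta-\eta|\le2|\eta|+\sigma(\zeta-\eta)+o(\beta).
\]
Together with the choice of $\kappa$, this gives
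\[
\sigma(\zeta-\kappa\eta)\ge\sigma(\zeta-\eta)+\tfrac12|\eta|
\ge\tfrac14\beta-o(\beta).
\]
Since $\beta\ge\lambda/2$, we conclude that
$F(q')-F(q)\ge(\frac18-o(1))\beta\ge\lambda/20>S_j$.
\end{proof}

\section{Proof of the stretching lemma}\label{s:stretch}

We may assume $K\ge3$. For four points in $\R^3$, the \emph{bracket}
$[q,q',q'',q''']$ is the determinant with the columns $(1,q),\ldots,(1,q''')$. It
is nonzero for distinct points of our array.

By Ramsey's theorem we pass to a large $n\times n$ subarray that is homogeneous
in the following sense. Consider the sign of a bracket, or an inequality
\[
\bigl|[\cdots][\cdots]\bigr|\ge\theta\,\bigl|[\cdots][\cdots]\bigr|,\qquad
\theta\in\{1,2\},
\]
involving points from at most eight rows and at most eight columns. We require
that the outcome depends only on the relative order of the row indices and on
the relative order of the column indices.

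\paragraph{Coordinates from the diagonal.}
Let $q_i:=p_{ii}$. We define four affine functions by
\begin{align*}
\varphi_1(p)&:=\pm[p,q_{n-2},q_{n-1},q_n], &
\varphi_2(p)&:=\pm[q_1,p,q_{n-1},q_n],\\
\varphi_3(p)&:=\pm[q_1,q_2,p,q_n], &
\varphi_4(p)&:=\pm[q_1,q_2,q_3,p].
\end{align*}
Their values at $q_1,\ldots,q_4$ form a nonsingular triangular matrix, so they
are linearly independent. By homogeneity, the signs can be chosen so that all
four are positive at all $p_{ij}$ with $4\le i,j\le n-3$.

We claim that for $h=1,2,3$ the ratio $f=\varphi_{h+1}/\varphi_h$ satisfies
\begin{equation}\label{e:double}
f(q_{i'})\ge2f(q_i)\qquad(4\le i<i'\le n-3).
\end{equation}
For $h\le i<i'\le n-3+h$, let $\langle i,i'\rangle$ be the absolute value of the
bracket of $q_i$, $q_{i'}$, the first $h-1$ diagonal points, and the last $3-h$
diagonal points. Then $f(q_i)=\langle h,i\rangle/\langle i,n-3+h\rangle$. All
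increasing quadruples of diagonal points have the same orientation, so for
$w<x<y<z$ the Pl\"ucker relation reads
\begin{equation}\label{e:plucker}
\langle w,y\rangle\langle x,z\rangle
=\langle w,x\rangle\langle y,z\rangle+\langle w,z\rangle\langle x,y\rangle .
\end{equation}
If \eqref{e:double} fails, then by homogeneity
$\langle w,y\rangle\langle x,z\rangle<2\langle w,x\rangle\langle y,z\rangle$ for
all such quadruples. Equivalently,
$\langle w,z\rangle\langle x,y\rangle<\langle w,x\rangle\langle y,z\rangle$. We
take five increasing indices, denoted by $1,\ldots,5$ for brevity, and we
multiply this inequality for $1,2,3,4$ by the one for $2,3,4,5$. We obtain
$\langle1,4\rangle\langle2,5\rangle<\langle1,2\rangle\langle4,5\rangle$, which
contradicts \eqref{e:plucker} for $1,2,4,5$. This proves \eqref{e:double}, which
then holds for all six ratios $f=\varphi_{h'}/\varphi_h$ with $h<h'$.

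\paragraph{Each ratio follows the rows or the columns.}
Let $f$ be one of the six ratios, and let all indices lie between $4$ and $n-3$.
By \eqref{e:double} and homogeneity, $f(p_{i'j'})>f(p_{ij})$ whenever $i<i'$ and
$j<j'$. For $i<i'$ and $j>j'$ the comparison also has a fixed outcome. So, up to
transposition, $f(p_{i'j'})\ge f(p_{ij})$ whenever $i<i'$ and $j\ne j'$.

We choose an integer $D\ge4$ with $2^{D-2}\ge e^K$, and we keep only the rows and
columns whose indices are multiples of $D$. For the remaining points with $i<i'$,
\[
f(p_{i'j'})\ge f(q_{i'-1})\ge2^{D-2}f(q_{i+1})\ge e^Kf(p_{ij}).
\]
We say that such an $f$ \emph{follows the rows}. In the transposed case it
\emph{follows the columns}.

\paragraph{The pattern of the six ratios.}
Suppose that for some $h<h'<h''$ both $\varphi_{h'}/\varphi_h$ and
$\varphi_{h''}/\varphi_{h'}$ follow the rows. Let us number the remaining rows
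$1,2,\ldots$\,. We can rescale $\varphi_h,\varphi_{h'},\varphi_{h''}$ to
functions $U,V,W$ such that
\[
V/U\le\tfrac13\text{ on row }1,\quad V/U\ge3\text{ on rows }2,3,
\]
\[
W/V\le\tfrac13\text{ on rows }1,2,\quad W/V\ge3\text{ on row }3 .
\]
For every $j$, the map $(V-U,W-V)$ sends $p_{1j},p_{2j},p_{3j}$ to the quadrants
$(-,-)$, $(+,-)$, $(+,+)$. The convex combination of $p_{1j}$ and $p_{3j}$ with
weights proportional to $1/U(p_{1j})$ and $1/W(p_{3j})$ is sent to $(-,+)$. By
Lemma~\ref{l:quad}, the line $U=V=W$ meets all column hulls. This is impossible
in a $k$-free array. For the same reason, the two ratios cannot both follow the
columns.

After transposing if necessary, $\varphi_2/\varphi_1$ follows the columns. Then
$\varphi_3/\varphi_2$ and $\varphi_4/\varphi_2$ follow the rows. Hence
$\varphi_4/\varphi_3$ follows the columns, and so $\varphi_3/\varphi_1$ follows
the rows. Thus the array is $K$-stretched with respect to
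$(a,b,c,d)=(\varphi_1,\varphi_2,\varphi_3,\varphi_4)$.

\paragraph{The drifts.}
Finally, we classify each drift as at most $1/K$, at least $K$, or intermediate.
We pass to a homogeneous subarray of side greater than $\max(m,K^2+1)$. No kind
of drift can be intermediate, since an interval of length $K$ contains at most
$K^2+1$ numbers at mutual distances at least $1/K$. So the subarray is tight or
loose, and Lemma~\ref{l:stretch} is proved. \qed

\section{Conclusion}

Theorem~\ref{t:main} settles the fractional form of the problem of \cite{MRR}.
Its constant comes from repeated applications of Ramsey's theorem and is
extremely small. It would be interesting to have a reasonable value, and in
particular to know the smallest $N$ in Theorem~\ref{t:array} for $k=5$.

We have not decided whether one of two cross-intersecting families of arbitrary
convex sets in $\R^3$ can always be crossed by $O(1)$ lines.
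Corollary~\ref{c:cross} leaves a logarithmic gap, and it shows that a
counterexample would need sets of unbounded complexity. The usual way of closing
such a gap is a weak $\varepsilon$-net theorem, which fails for lines \cite{CGH}.

One can also ask the corresponding question in $\R^d$. Given $0\le r\le d-1$, is
there always an $r$-flat meeting a fixed fraction of $\cA$, or a $(d-1-r)$-flat
meeting a fixed fraction of $\cB$? Theorem~\ref{t:main} is the case $d=3$, $r=1$.
The reduction to arrays and the choice of stretched coordinates do not depend on
the dimension in an essential way, but the analysis in Sections~\ref{s:loose}
and~\ref{s:tight} does.

\end{document}
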